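\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{re}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathfrak N}
\newcommand{\e}{\mathbf e}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[A short proof of Carleson estimates for the Green function]
{A short proof of the Carleson measure estimates for the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
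David, Li, and Mayboroda showed that the Green function of a weak
Dahlberg-Kenig-Pipher operator in the half-space is close to an affine function
at most locations and scales, with a Carleson measure estimate on the error.
We give a short proof of their theorem, including its small constant form.
The error is an angle between two gradients, and the classical comparison
principle contracts the angle between two positive solutions. We use neither
constant-coefficient operators nor higher integrability of gradients. The proof
involves only the last column of the coefficient matrix, and it identifies
exactly the operators for which the estimate holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L=-\divg(A\nabla)$ be an elliptic operator on
$\R^{d+1}_+=\{(x,t): x\in\R^d,\ t>0\}$. When $A$ is constant, the function $t$
is a positive solution that vanishes on the boundary. David, Li, and Mayboroda
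\cite{DLM1} proved that if the oscillations of $A$ satisfy a quadratic Carleson
condition, of the type studied by Kenig and Pipher \cite{KP}, then every such
solution is still well approximated by multiples of $t$. This applies in
particular to the Green function, away from its pole. The purpose of this paper
is to give a much shorter proof of that result.

The theorem was used by Bortz, Toro, and Zhao \cite{BTZ} to study the elliptic
measure when the Carleson norm of the coefficients vanishes at small scales, and
it was extended to boundaries of lower dimension in \cite{DLM2}. The proofs in
\cite{DLM1,DLM2} freeze the coefficients at each scale. A different approach is
due to Feneuil, Li, and Mayboroda \cite{FLM}, who treat chord-arc domains by
integration by parts and the $A_\infty$ property of the elliptic measure. Their
estimate concerns another quantity, the logarithmic gradient of the solution,
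and is not stated in a small constant form. Here we never change the operator.
We change the function $t$ instead, by correcting it into a solution for $L$.

\medskip
We keep the notation of \cite{DLM1}. The matrix $A$ is real and measurable,
possibly not symmetric, and for some $\mu_0>1$,
\begin{equation}\label{ell}
\langle A(X)\xi,\zeta\rangle\le\mu_0|\xi||\zeta|,\qquad
\langle A(X)\xi,\xi\rangle\ge\mu_0^{-1}|\xi|^2
\qquad (X\in\R^{d+1}_+,\ \xi,\zeta\in\R^{d+1}).
\end{equation}
We identify $\R^d$ with the boundary and write $\e=\nabla t=(0,\dots,0,1)$. For
$x\in\R^d$ and $r>0$, let $\Delta(x,r)$ be the ball of $\R^d$ with center $x$
and radius $r$, and put
\[
T(x,r)=B((x,0),r)\cap\R^{d+1}_+,\qquad W(x,r)=\Delta(x,r)\times(r/2,r].
\]
If $\Delta=\Delta(x,r)$, we also write $T_\Delta$ for $T(x,r)$. The Carleson
norm of a nonnegative Borel measure $\mu$ on $\R^{d+1}_+$, and its local version
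in a ball $\Delta_0$, are
\[
\norm{\mu}_{\C}=\sup_{\Delta}\frac{\mu(T_\Delta)}{|\Delta|},\qquad
\norm{\mu}_{\C(\Delta_0)}=\sup_{\Delta\subset\Delta_0}\frac{\mu(T_\Delta)}{|\Delta|}.
\]

\begin{defn}[Weak DKP condition]
Set
\[
\alpha_2(x,r)=\inf_{A_0}\Big(\fint_{W(x,r)}|A-A_0|^2\Big)^{1/2},
\]
where $A_0$ runs over the constant matrices that satisfy \eqref{ell}. The weak
Dahlberg-Kenig-Pipher (DKP) condition with constant $M$ is the bound
$\norm{\alpha_2(x,r)^2\frac{dxdr}{r}}_{\C}\le M$.
\end{defn}

Since $Lt=-\divg(A\e)$, we shall only need the oscillation of the last column,
\begin{equation}\label{alpha}
\alpha(x,r)=\inf_{b\in\R^{d+1}}\Big(\fint_{W(x,r)}|A\e-b|^2\Big)^{1/2}
\le\alpha_2(x,r).
\end{equation}
The distance from a function $u$ to the multiples of $t$ is measured by
\begin{equation}\label{beta}
\beta_u(x,r)=\frac{\fint_{T(x,r)}|\nabla u-\lambda_{x,r}\,\e|^2}
{\fint_{T(x,r)}|\nabla u|^2},
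\qquad\text{where }\ \lambda_{x,r}=\fint_{T(x,r)}\partial_tu .
\end{equation}
The first statement is \cite[Theorem 1.13]{DLM1}.

\begin{theorem}\label{mt1}
Assume \eqref{ell} and the weak DKP condition with constant $M$. Let $u$ be a
positive solution of $Lu=0$ in $T(x_0,R)$ that vanishes on $\Delta(x_0,R)$. Then
\[
\norm{\beta_u(x,r)\frac{dxdr}{r}}_{\C(\Delta(x_0,R/2))}\le C+CM,
\]
with $C=C(d,\mu_0)$.
\end{theorem}

It is the case $\tau=1/2$ of the next result. By \eqref{alpha}, this result also
contains \cite[Theorem 1.15]{DLM1}, which is the same estimate with $\alpha_2$
in place of $\alpha$.

\begin{theorem}\label{mt2}
Assume \eqref{ell}, and let $u$ be a positive solution of $Lu=0$ in $T(x_0,R)$
that vanishes on $\Delta(x_0,R)$. Then for $0<\tau\le1/2$,
\[
\norm{\beta_u(x,r)\frac{dxdr}{r}}_{\C(\Delta(x_0,\tau R))}
\le C\tau^a+C\norm{\alpha(x,r)^2\frac{dxdr}{r}}_{\C(\Delta(x_0,R))},
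\]
where $C$ and $a>0$ depend only on $d$ and $\mu_0$.
\end{theorem}

The proof passes through the normalized $W^{-1,2}$ norm of $Lt$,
\begin{equation}\label{eta}
\eta(x,r)=\sup\Big\{\fint_{T(x,r)}A\e\cdot\nabla\vp\ :\
\vp\in C_0^\infty(T(x,r)),\ \fint_{T(x,r)}|\nabla\vp|^2\le1\Big\}.
\end{equation}
As a by-product we obtain a necessary and sufficient condition on $A$.

\begin{theorem}\label{mt3}
Assume \eqref{ell}, and let $u$ be a positive solution of $Lu=0$ in $\R^{d+1}_+$
that vanishes on $\R^d$ (a Green function with pole at infinity). Then, with
$C=C(d,\mu_0)$,
\[
C^{-1}\norm{\eta(x,r)^2\frac{dxdr}{r}}_{\C}
\le\norm{\beta_u(x,r)\frac{dxdr}{r}}_{\C}
\le C\norm{\eta(x,r)^2\frac{dxdr}{r}}_{\C}.
\]
\end{theorem}

Here is the argument. The number $\beta_u^{1/2}$ is the sine of the angle between
$\nabla u$ and $\nabla t$ in $L^2(T(x,r))$, and this sine is a distance between
lines. The comparison principle implies that the angle between two positive
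solutions that vanish on the boundary decays like a power of the scale. We join
$t$ to $u$ by the solutions $h_k$ of $Lh_k=0$ in $T(x,2^kr)$ with boundary values
$t$. By the energy inequality, $h_k$ and $h_{k+1}$ make an angle controlled by
$\eta$ at scale $2^kr$, so they make an exponentially smaller one at scale $r$.
We add these angles, and then bound $\eta$ by an average of $\alpha$ with Hardy's
inequality.

This removes the main steps of \cite{DLM1}. Freezing the coefficients produces the
error $(A-A_0)\nabla u$, in which neither factor is small in $L^\infty$, and three
reverse H\"older inequalities are used there to handle it. Our error is
$\divg(A\e)$, which does not involve the solution. Angles do not depend on
normalizations, so we need no lower bound for the ratio of the energies at two
scales, and no smallness threshold for the coefficients. The regularity theory for
constant coefficients and the chaining of the matrices $A_0$ across Whitney regions
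are not needed either. In exchange, we apply the comparison principle to $L$ itself,
whereas \cite{DLM1} recalls it for general $L$ but applies it to constant
coefficients. That principle is classical and requires nothing beyond \eqref{ell}.

Several ingredients are borrowed. The $h_k$ are the Dirichlet correctors of
homogenization theory, used by Avellaneda and Lin \cite{AL} for boundary regularity
and by Kenig, Lin, and Shen \cite{KLS} for Green functions; see \cite{DGMQ} for a
recent use of homogenization beyond the DKP condition. Iterating the comparison
principle to get the H\"older continuity of quotients is the standard argument found
in \cite{JK}, and that continuity is among the tools of \cite{DLM2}. The idea that
positivity contracts a distance between lines goes back to Birkhoff \cite{Bir}.
Localizing a negative Sobolev norm to Whitney regions by Hardy's inequality is also
a standard device. Finally, it is known for the $A_\infty$ property that conditions
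on the last row of $A$, that is, on the last column for the adjoint operator, are
enough; see \cite{Fen} and its references.

Section \ref{sec pre} lists the classical facts that we use. Section \ref{sec decay}
contains the pointwise estimate for $\beta_u$, and Section \ref{sec cm} turns it into
Theorems \ref{mt1} and \ref{mt2}. Theorem \ref{mt3} is proved in Section
\ref{sec opt}.

\section{Preliminaries on weak solutions}\label{sec pre}

All constants, including those implicit in $\lesssim$ and $\approx$, depend only on
$d$ and $\mu_0$. In this section and the next one, $x\in\R^d$ is fixed, and we write
\[
T_r=T(x,r),\qquad \langle F,G\rangle_r=\fint_{T_r}F\cdot G,\qquad
\norm{F}_r=\langle F,F\rangle_r^{1/2}.
\]
Let $\cS(r)$ be the space of functions $v\in W^{1,2}(T_r)$ that have zero trace on
$\Delta(x,r)$ and satisfy $\int_{T_r}A\nabla v\cdot\nabla\vp=0$ for all
$\vp\in W^{1,2}_0(T_r)$. This is what we mean by a solution in $T_r$ that vanishes
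on $\Delta(x,r)$; in Theorem \ref{mt3} it is required in every half ball. Let
$\cS^+(r)$ be the set of those $v\in\cS(r)$ that are positive in $T_r$.

We use freely the solvability of the Dirichlet problem in $W^{1,2}$, the weak maximum
principle, and the interior Harnack inequality \cite[Chapter 8]{GT}. We also need
three boundary estimates, valid for every $A$ that satisfies \eqref{ell}.

\begin{lem}[Classical boundary estimates]\label{classical}
Let $v\in\cS(2r)$ and $w\in\cS^+(2r)$.
\begin{itemize}
\item[(a)] \emph{(Caccioppoli, De Giorgi-Nash-Moser)} The function $v$ is continuous
on $T_{2r}\cup\Delta(x,2r)$, and
\[
r\norm{\nabla v}_r\le C\sup_{T_{2r}}|v|,\qquad
\sup_{T_r}|v|\le Cr\norm{\nabla v}_{2r}.
\]
\item[(b)] \emph{(Carleson's estimate)} $\sup_{T_r}w\le C\,w(x,r/2)$.
\item[(c)] \emph{(Comparison principle)} There is $C_0=C_0(d,\mu_0)\ge2$ such that
if $v\ge0$, then
\[
\sup_{T_r}\frac vw\le C_0\inf_{T_r}\frac vw .
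\]
\end{itemize}
\end{lem}

For (a), see \cite[Chapter 8]{GT} or \cite[Chapter 1]{Ken}; we have combined the
local boundedness estimate with Poincar\'e's inequality. Parts (b) and (c) are due to
Caffarelli, Fabes, Mortola, and Salsa \cite{CFMS}. See \cite[Section 1]{KKPT} for
nonsymmetric matrices, and \cite{DS} for a short proof that uses only the interior
Harnack and weak Harnack inequalities.

If $w\in\cS^+(4r)$, then (a), (b), Harnack's inequality, and (a) again give
\[
r\norm{\nabla w}_r\lesssim\sup_{T_{2r}}w\lesssim w(x,r)\lesssim w(x,r/8)
\le\sup_{T_{r/2}}w\lesssim r\norm{\nabla w}_r .
\]
Thus
\begin{equation}\label{size}
r\norm{\nabla w}_r\approx\sup_{T_{2r}}w\approx w(x,r/8)
\qquad\text{for }w\in\cS^+(4r).
\end{equation}

\section{Correctors and the main decay estimate}\label{sec decay}

\subsection{The number $\beta_u$ as an angle}
For nonconstant $f,g\in W^{1,2}(T_r)$, set
\[
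\delta_r(f,g)=\min_{c\in\R}\frac{\norm{\nabla(f-cg)}_r}{\norm{\nabla f}_r}
=\bigg(1-\frac{\langle\nabla f,\nabla g\rangle_r^2}
{\norm{\nabla f}_r^2\norm{\nabla g}_r^2}\bigg)^{1/2}.
\]
The second formula shows that $\delta_r$ is symmetric, is at most $1$, and does not
change when $f$ or $g$ is multiplied by a nonzero constant. It also satisfies
\begin{equation}\label{triangle}
\delta_r(f,h)\le\delta_r(f,g)+\delta_r(g,h).
\end{equation}
Indeed, suppose that $\norm{\nabla f}_r=1$. Let $c\nabla g$ be the orthogonal
projection of $\nabla f$ on $\R\nabla g$, and $c'\nabla h$ that of $c\nabla g$ on
$\R\nabla h$. Then
$\norm{\nabla(f-c'h)}_r\le\delta_r(f,g)+\norm{c\nabla g}_r\,\delta_r(g,h)$, and
$\norm{c\nabla g}_r\le1$.

Since $\lambda_{x,r}\,\e$ is the projection of $\nabla u$ on $\R\nabla t$, definition
\eqref{beta} reads
\begin{equation}\label{betadelta}
\beta_u(x,r)=\delta_r(u,t)^2\le1 .
\end{equation}

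\subsection{Decay of the angle between positive solutions}
Define $\theta\in(0,1]$ by $2^{-\theta}=1-C_0^{-1}$, with $C_0$ as in Lemma
\ref{classical}.

\begin{lem}\label{contract}
If $v,w\in\cS^+(\rho)$ and $0<r\le\rho/32$, then
\[
\delta_r(v,w)\le C(r/\rho)^\theta\,\delta_{\rho/4}(v,w).
\]
\end{lem}

\begin{proof}
By scaling we may take $\rho=4$, so that $r\le1/8$, and we normalize
$\norm{\nabla v}_1=\norm{\nabla w}_1=1$. Put $\delta=\delta_1(v,w)$ and $X=(x,1/8)$.
By \eqref{size}, $v(X)\approx w(X)\approx1$. Hence $w\le Cv$ in $T_2$, by Lemma
\ref{classical}(c).

Choose $c$ so that $f=v-cw$ satisfies $\norm{\nabla f}_1=\delta$. By Lemma
\ref{classical}(a), $|f|\le C\delta$ in $T_{1/2}$. Let $F\in\cS(1/2)$ be the solution
with $F-|f|\in W^{1,2}_0(T_{1/2})$. The maximum principle gives $|f|\le F\le C\delta$
in $T_{1/2}$, and then Lemma \ref{classical}(c) gives
\begin{equation}\label{start}
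\Big|\frac vw-c\Big|\le\frac Fw\le C_0\frac{F(X)}{w(X)}\le C\delta
\qquad\text{in }T_{1/4}.
\end{equation}

For $s\le1/4$, let $m(s)$ and $M(s)$ be the infimum and the supremum of $v/w$ in
$T_s$. Lemma \ref{classical}(c), applied in $T_s$ to $v-m(s)w\ge0$ and $w$, says that
$m(s/2)-m(s)\ge C_0^{-1}(M(s/2)-m(s))$. Therefore
\[
M(s/2)-m(s/2)\le(1-C_0^{-1})\big(M(s/2)-m(s)\big)\le2^{-\theta}\big(M(s)-m(s)\big).
\]
Starting from \eqref{start}, we get $M(2r)-m(2r)\le Cr^\theta\delta$. With $c'=m(2r)$,
this yields
\[
0\le v-c'w\le Cr^\theta\delta\,w\le Cr^\theta\delta\,v\qquad\text{in }T_{2r}.
\]
By Lemma \ref{classical}(a) and \eqref{size},
\[
\norm{\nabla(v-c'w)}_r\le Cr^{\theta}\delta\;r^{-1}\sup_{T_{2r}}v
\le Cr^\theta\delta\,\norm{\nabla v}_r ,
\]
which is the desired estimate.
\end{proof}

\subsection{From $t$ to $u$ through correctors}
For $\rho>0$, let $h^\rho$ be the solution of $Lh^\rho=0$ in $T_\rho$ such that
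$\vp=h^\rho-t$ lies in $W^{1,2}_0(T_\rho)$. It is nonnegative by the maximum principle,
and it is not identically zero, so $h^\rho\in\cS^+(\rho)$ by Harnack's inequality.
Testing the equation with $\vp$, we get
\[
\mu_0^{-1}\norm{\nabla\vp}_\rho^2\le\langle A\nabla\vp,\nabla\vp\rangle_\rho
=-\langle A\e,\nabla\vp\rangle_\rho\le\eta(x,\rho)\norm{\nabla\vp}_\rho .
\]
Since $|\nabla t|=1$, it follows that
\begin{equation}\label{corrector}
\delta_s(t,h^\rho)\le\norm{\nabla\vp}_s\le\mu_0\,(\rho/s)^{\frac{d+1}2}\,\eta(x,\rho)
\qquad\text{for }0<s\le\rho .
\end{equation}

\begin{prop}\label{pointwise}
If $n\ge0$ is an integer and $u\in\cS^+(2^nr)$, then
\[
\beta_u(x,r)\le C\,2^{-2n\theta}+C\sum_{k=0}^n2^{-k\theta}\,\eta(x,2^kr)^2 .
\]
\end{prop}

\begin{proof}
Since $\beta_u\le1$, we may assume that $n\ge5$. Write $h_k=h^{2^kr}$ and
$\eta_k=\eta(x,2^kr)$. By \eqref{betadelta} and \eqref{triangle},
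\[
\beta_u(x,r)^{1/2}\le\delta_r(t,h_5)+\sum_{k=5}^{n-1}\delta_r(h_k,h_{k+1})
+\delta_r(h_n,u).
\]
The first term is at most $C\eta_5$ by \eqref{corrector}. The last one is at most
$C2^{-n\theta}$ by Lemma \ref{contract}. For the others, we apply Lemma \ref{contract}
with $\rho=2^kr$, and then \eqref{triangle} and \eqref{corrector}:
\[
\delta_r(h_k,h_{k+1})
\le C2^{-k\theta}\big(\delta_{\rho/4}(h_k,t)+\delta_{\rho/4}(t,h_{k+1})\big)
\le C2^{-k\theta}(\eta_k+\eta_{k+1}).
\]
Hence $\beta_u(x,r)^{1/2}\le C2^{-n\theta}+C\sum_{k=0}^n2^{-k\theta}\eta_k$, and the
Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\section{Carleson measure estimates}\label{sec cm}

The equation plays no further role in the proof of Theorem \ref{mt2}. Set
\[
g(x,\rho)=\fint_{T(x,\rho)}\alpha(z,t)^2\,dzdt .
\]

\subsection{Control of $\eta$ by the coefficients}

\begin{lem}\label{hardy}
For all $x\in\R^d$ and $\rho>0$, we have $\eta(x,\rho)^2\le Cg(x,4\rho)$.
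\end{lem}

\begin{proof}
Fix $\psi\in C_0^\infty(\Delta(0,1)\times(1/2,1))$ with
$\int\psi(z,t)\frac{dzdt}{t}=1$. The function
$\psi_{y,s}(z,t)=\psi(\frac{z-y}{s},\frac ts)$ is supported in $W(y,s)$, and for every
$(z,t)\in\R^{d+1}_+$,
\begin{equation}\label{partition}
\int_{\R^{d+1}_+}\psi_{y,s}(z,t)\,\frac{dyds}{s^{d+1}}=1,\qquad
\int_{\R^{d+1}_+}\mathbf 1_{W(y,s)}(z,t)\,\frac{dyds}{s^{d+1}}=|\Delta(0,1)|\ln2 .
\end{equation}
Let $\vp\in C_0^\infty(T(x,\rho))$ and put $H=|\nabla\vp|+|\vp|/t$. Hardy's inequality
in the variable $t$ gives $\int H^2\le C\int|\nabla\vp|^2$. We have
$|\nabla(\psi_{y,s}\vp)|\le CH$, and $\nabla(\psi_{y,s}\vp)$ has integral zero, so we
may subtract any constant vector from $A\e$ and obtain
\[
\Big|\int A\e\cdot\nabla(\psi_{y,s}\vp)\Big|
\le Cs^{\frac{d+1}2}\,\alpha(y,s)\Big(\int_{W(y,s)}H^2\Big)^{1/2}.
\]
If $W(y,s)$ contains a point $(z,t)\in T(x,\rho)$, then $|y-z|<2t$ and $|s-t|<t$, so
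$(y,s)\in T(x,4\rho)$. For all other $(y,s)$, the left-hand side is zero. We integrate
against $dyds/s^{d+1}$, and use \eqref{partition} and the Cauchy-Schwarz inequality:
\begin{align*}
\Big|\int A\e\cdot\nabla\vp\Big|
&\le C\int_{T(x,4\rho)}\alpha(y,s)\Big(s^{-d-1}\int_{W(y,s)}H^2\Big)^{1/2}dyds\\
&\le C\Big(\int_{T(x,4\rho)}\alpha^2\Big)^{1/2}\Big(\int|\nabla\vp|^2\Big)^{1/2}.
\end{align*}
The lemma follows when we divide by $|T(x,\rho)|$.
\end{proof}

\subsection{Proof of Theorems \ref{mt1} and \ref{mt2}}
It is enough to prove Theorem \ref{mt2}. Put
$\cN=\norm{\alpha(x,r)^2\frac{dxdr}{r}}_{\C(\Delta(x_0,R))}$, and let
$\Delta=\Delta(y,r)\subset\Delta(x_0,\tau R)$. Then $r\le\tau R$, and $\Delta(x_0,R)$
contains $\Delta(y,2r)$ as well as $\Delta(x,R/2)$ for every $x\in\Delta$.

For $x\in\Delta$ and $0<s\le r$, we have
\begin{equation}\label{bound}
\beta_u(x,s)\le C(s/R)^{2\theta}
+C\sum_{j\ge0}2^{-j\theta}\,g(x,2^js)\,\mathbf 1_{\{2^js\le R/2\}} .
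\end{equation}
If $s>R/8$, this holds because $\beta_u\le1$. Otherwise it follows from Lemma
\ref{hardy} and Proposition \ref{pointwise}, applied with the largest $n$ such that
$2^{n+2}s\le R/2$.

We need two estimates for $g$. First, for $x\in\Delta$ and $\rho\le R/2$,
\[
g(x,\rho)\le C\rho^{-d}\int_{T(x,\rho)}\alpha(z,t)^2\,\frac{dzdt}{t}\le C\cN .
\]
Second, if $(z,t)\in T(x,\rho)$, then $|x-z|<\rho$ and $t<\rho$. So by Fubini's
theorem,
\[
\int_\Delta\int_0^rg(x,\rho)\,\frac{d\rho\,dx}{\rho}
\le C\int_{T(y,2r)}\alpha(z,t)^2\Big(\int_t^\infty\frac{d\rho}{\rho^2}\Big)dzdt
\le C\cN|\Delta| .
\]
We use the second estimate for $\rho\le r$ and the first one for $\rho>r$, and get
\[
\int_\Delta\int_0^{\min(2^jr,\,R/2)}g(x,\rho)\,\frac{d\rho\,dx}{\rho}
\le C(1+j)\,\cN|\Delta|\qquad\text{for }j\ge0 .
\]
Now integrate \eqref{bound} over $\Delta\times(0,r)\supset T_\Delta$, with the change of
variable $\rho=2^js$ in the $j$th term. This gives
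\[
\frac1{|\Delta|}\int_{T_\Delta}\beta_u(x,s)\,\frac{dxds}{s}
\le C(r/R)^{2\theta}+C\cN\sum_{j\ge0}(1+j)2^{-j\theta}\le C\tau^{2\theta}+C\cN .
\]
Theorem \ref{mt2} follows, with $a=2\theta$. \qed

\section{Optimality}\label{sec opt}

This section is not needed for Theorems \ref{mt1} and \ref{mt2}.

\begin{proof}[Proof of Theorem \ref{mt3}]
The lower bound holds pointwise. Fix $(x,r)$, and write $\lambda=\lambda_{x,r}$,
$\eta=\eta(x,r)$, and $J=\norm{\nabla u-\lambda\e}_r^2$. Since $Lu=0$,
\[
\lambda\,\langle A\e,\nabla\vp\rangle_r=-\langle A(\nabla u-\lambda\e),\nabla\vp\rangle_r
\qquad\text{for }\vp\in C_0^\infty(T(x,r)),
\]
so $\lambda^2\eta^2\le\mu_0^2J$. We also have $\eta\le\mu_0$ and
$\norm{\nabla u}_r^2=\lambda^2+J$. Therefore
\begin{equation}\label{converse}
\eta(x,r)^2\le2\mu_0^2\,\beta_u(x,r).
\end{equation}

For the upper bound, let $N=\norm{\eta(x,r)^2\frac{dxdr}{r}}_{\C}$. (The function $\eta$
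is measurable, since rescaling the test functions to $T(0,1)$ shows that it is a
supremum of continuous functions.) Extending test functions by zero, we see that
\begin{equation}\label{monotone}
r^{d+1}\eta(x,r)^2\le s^{d+1}\eta(y,s)^2\qquad\text{when }T(x,r)\subset T(y,s).
\end{equation}
Averaging this over $|y-x|<r$ and $2r<s<3r$ gives $\eta(x,r)^2\le CN$. Consequently,
for $\Delta=\Delta(y,r)$ and $k\ge0$,
\[
\int_{T_\Delta}\eta(x,2^ks)^2\,\frac{dxds}{s}
\le\int_\Delta\int_0^{2^kr}\eta(x,\rho)^2\,\frac{d\rho\,dx}{\rho}\le C(1+k)N|\Delta| .
\]
We let $n\to\infty$ in Proposition \ref{pointwise}, integrate over $T_\Delta$, and sum
over $k$.
\end{proof}

\begin{re}
The weak DKP condition is not necessary. If $A\e$ is divergence free, for instance if
$A\e=\e$, then $\eta=0$ however much the other entries oscillate. On the other hand,
\eqref{converse} explains the counterexample of \cite[Section 6]{DLM1}. Consider its
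scale invariant version $A=a(t)I$, where $a$ takes the values $1$ and $2$ alternately on
the intervals $[2^k,2^{k+1})$, $k\in\mathbb Z$. Then $\eta(x,r)$ does not depend on $x$,
$\eta(x,4r)=\eta(x,r)$, and $\eta(0,1)>0$. By \eqref{monotone} and \eqref{converse},
$\beta_u$ is bounded below by a positive constant for every positive solution $u$ that
vanishes on the boundary, so the Carleson estimate fails in every ball.
\end{re}

\begin{thebibliography}{DGMQ}

\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin,
\emph{Compactness methods in the theory of homogenization},
Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem[Bir]{Bir} G. Birkhoff,
\emph{Extensions of Jentzsch's theorem},
Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem[BTZ]{BTZ} S. Bortz, T. Toro, and Z. Zhao,
\emph{Elliptic measures for Dahlberg-Kenig-Pipher operators: asymptotically optimal
estimates}, arXiv:2105.12200.

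\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa,
\emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence
form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem[DGMQ]{DGMQ} G. David, A. Gloria, S. Mayboroda, and S. Qi,
\emph{Periodic homogenization and harmonic measures}, arXiv:2504.17396.

\bibitem[DLM1]{DLM1} G. David, L. Li, and S. Mayboroda,
\emph{Carleson measure estimates for the Green function},
Arch. Ration. Mech. Anal. \textbf{243} (2022), 1525--1563.

\bibitem[DLM2]{DLM2} G. David, L. Li, and S. Mayboroda,
\emph{Carleson estimates for the Green function on domains with lower dimensional
boundaries}, arXiv:2107.08101.

\bibitem[DS]{DS} D. De Silva and O. Savin,
\emph{A short proof of boundary Harnack inequality}, arXiv:1909.00062.

\bibitem[Fen]{Fen} J. Feneuil,
\emph{The Green function with pole at infinity applied to the study of the elliptic
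measure}, Anal. PDE \textbf{16} (2023), 545--570.

\bibitem[FLM]{FLM} J. Feneuil, L. Li, and S. Mayboroda,
\emph{Green functions and smooth distances}, arXiv:2211.05318.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem[JK]{JK} D. Jerison and C. Kenig,
\emph{Boundary behavior of harmonic functions in non-tangentially accessible domains},
Adv. Math. \textbf{46} (1982), 80--147.

\bibitem[Ken]{Ken} C. Kenig,
\emph{Harmonic analysis techniques for second order elliptic boundary value problems},
CBMS Regional Conf. Ser. in Math. 83, Amer. Math. Soc., 1994.

\bibitem[KKPT]{KKPT} C. Kenig, H. Koch, J. Pipher, and T. Toro,
\emph{A new approach to absolute continuity of elliptic measure, with applications to
non-symmetric equations}, Adv. Math. \textbf{153} (2000), 231--298.

\bibitem[KLS]{KLS} C. Kenig, F. Lin, and Z. Shen,
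\emph{Periodic homogenization of Green and Neumann functions},
Comm. Pure Appl. Math. \textbf{67} (2014), 1219--1262.

\bibitem[KP]{KP} C. Kenig and J. Pipher,
\emph{The Dirichlet problem for elliptic equations with drift terms},
Publ. Mat. \textbf{45} (2001), 199--217.

\end{thebibliography}

\end{document}
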